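# Correlated patterns in non-monotonic perceptrons: the optimal capacity is fixed by the output entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The storage of biased and spatially correlated patterns by spherical perceptrons with non-monotonic input-output relations is treated without replicas. For outputs of entropy $H$, the best relation with $K$ steps is proved to have capacity $(\ln K+\ln\ln K+1-\ln H)/H+o(1)$ as $K\to\infty$, whatever the bias and the correlation strength of the inputs. For each fixed relation, it is proved that input correlations drop out at the optimal gain if the couplings are delocalized. For binary inputs this last condition cannot be omitted.

## I. Introduction

Non-monotonic input-output relations allow a perceptron to exceed the classical capacity $2$ [1,2]. For the reversed wedge, replica calculations give about $10.5$ with replica symmetry and $4.8$ after one step of breaking [3]. The symmetric solution is unstable [4], and further discontinuities are predicted to raise the capacity (see [5] and references therein). Spatially correlated inputs were analysed for the sign function in [6]. Bollé and Verbeiren [7] combined the two features and concluded that input bias and correlations can be absorbed in the gain, so that only the output statistics matter. Their argument uses replica approximations and, for correlations, numerical solutions.

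Rigorous variational formulas for the free energy at positive temperature are now known for Gaussian and for bi-orthogonally invariant patterns [8,9]. The minimal loss per pattern is known to be universal for delocalized couplings [10]. For convex losses with random labels and vanishing regularization it is also independent of the covariance [11]. These results do not give an explicit capacity for errorless storage with a non-monotonic relation. Counting arguments bound such capacities from above [1,12], and replica theory predicts that a bound of this type is attained to leading order by the parity machine [13]. We know of no matching lower bound for non-monotonic spherical perceptrons.

Here we prove such a bound, and it matches up to an additive error tending to zero. The best relation with $K$ steps has capacity

$$
\alpha_c=\frac{\ln K+\ln\ln K+1-\ln H}{H}+O\big((\ln K)^{-1/10}\big),\tag{1}
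$$

where $H$ is the entropy of one output. This holds for a class of inputs that contains biased and correlated spins. We also prove a precise form of the scaling principle of [7] for every fixed relation, and show where that principle fails.

Section II defines the model and contains the probabilistic analysis. The results are stated and deduced in Section III. Section IV gives our conclusions.

## II. Replica-free analysis

### A. The model

The perceptron has couplings $J\in\mathbb R^N$ with $|J|=1$ and a gain $\gamma>0$. It must map $p=\lfloor\alpha N\rfloor$ independent, identically distributed inputs $\xi^\mu\in\mathbb R^N$ onto outputs $\zeta^\mu$. The outputs are independent of each other and of the inputs. They take $L\ge2$ levels, labelled $a=1,\dots,L$, with probabilities $f_a>0$. We put

$$
H=-\sum_a f_a\ln f_a,\qquad f=\min_a f_a .
$$

The input-output relation $g$ and the output tolerance enter only through the sets $I_a$ of those $x$ for which $g(x)$ is accepted as level $a$. We assume that the $I_a$ are disjoint, non-empty, finite unions of intervals. The relation has *$K$ steps* if there are at most $K+1$ intervals in all. Thus $K=1$ for the sign function and $K=3$ for the reversed wedge.

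The patterns are *stored with stability $\kappa$* if some $J$ satisfies

$$
\gamma\,J\cdot\xi^\mu\in I^\kappa_{\zeta^\mu}\quad\text{for all }\mu,\qquad
I_a^\kappa=\{x:[x-\kappa,x+\kappa]\subset I_a\}.
$$

There are finitely many endpoints. Hence, for $\kappa'<\kappa$, any affine map close enough to the identity sends a small neighbourhood of $I_a^\kappa$ into $I_a^{\kappa'}$. We refer to this as *robustness*.

We use three capacities.

- $\alpha_c(\gamma)$ is the supremum of those $\alpha$ for which, for some $\kappa>0$, the storage probability does not tend to zero.
- $\alpha_c^{\rm del}(\gamma)$ is defined in the same way with *delocalized* couplings: $\|J\|_\infty\le\epsilon_N$ for some sequence $\epsilon_N\to0$.
- $\alpha_0(\gamma,b)$ is the capacity of the *reference perceptron*, which has standard Gaussian inputs and local field $\gamma J\cdot\xi+b$.

Let $m$ and $C$ be the mean and covariance of an input. We call the inputs *regular* if the following hold, with $B$ independent of $N$.

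- **(R1)** $\mathbb E\,e^{u\cdot(\xi-m)}\le e^{B|u|^2/2}$ for all $u$, $C\ge B^{-1}$, and $\mathbb P(|\xi-m|^2<N/B)=o(1/N)$.
- **(R2)** $\mathbb E\,e^{iu\cdot(\xi-m)}-e^{-u\cdot Cu/2}\to0$ whenever $|u|$ is bounded and $\|u\|_\infty\to0$.
- **(R3)** $N/\operatorname{tr}C^{-1}\to v$, and either $m=0$ (unbiased inputs) or $|m|\to\infty$ (biased inputs).

Gaussian inputs satisfy (R1) and (R2) when the spectrum of $C$ stays in a compact subset of $(0,\infty)$.

A second example contains both the bias and the correlations considered in [7]. Let $\xi_1=\pm1$ have mean $m_i\in(-1,1)$. Let $\xi_j$ copy $\xi_{j-1}$ with probability $S<1$ and be redrawn from the law of $\xi_1$ otherwise. Then $C_{jk}=(1-m_i^2)S^{|j-k|}$. The inverse of $C$ is tridiagonal, and its diagonal gives

$$
v=(1-m_i^2)\,\frac{1-S^2}{1+S^2}.\tag{2}
$$

To check regularity, write $u\cdot(\xi-m)=\sum_j\tilde u_j\eta_j$, where $\tilde u_j=\sum_{k\ge j}S^{k-j}u_k$ and $\eta_j=\xi_j-\mathbb E(\xi_j\mid\xi_1,\dots,\xi_{j-1})$. The Euclidean and maximum norms of $\tilde u$ are at most $(1-S)^{-1}$ times those of $u$. Azuma's bound gives the first part of (R1), and the other two parts are immediate. The sum of the conditional variances has mean $u\cdot Cu$ and variance $O(\sum_j\tilde u_j^4)$. The martingale central limit theorem then gives (R2).

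Below, "w.h.p." means with probability tending to one as $N\to\infty$, and $c$ denotes positive constants independent of $N$. Let $X$ be the matrix with rows $\xi^\mu-m$. By (R1) and the usual net argument there is a constant $\Lambda$ with

$$
\mathbb P(\|X\|>\Lambda\sqrt N)\le e^{-cN}.\tag{3}
$$

The same holds for the whitened rows $y^\mu=C^{-1/2}(\xi^\mu-m)$.

### B. Changing the input ensemble

We first compare approximate storage in two ensembles and then remove the remaining errors. The first lemma is a variant of the theorem of Montanari and Saeed [10] and uses their polynomial approximation.

**Lemma 1.** *Let the inputs be regular. Let $\Omega=\Omega_N$ be a non-empty set of vectors of bounded norm with $\sup_{w\in\Omega}\|C^{-1/2}w\|_\infty\to0$. This last condition is not needed for Gaussian inputs. For fixed non-empty sets $A_a\subset\mathbb R$ put*

$$
D=\inf_{w\in\Omega}\sum_\mu\operatorname{dist}(w\cdot y^\mu,A_{\zeta^\mu})^2,
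$$

*and define $D'$ likewise with standard Gaussian vectors in place of the $y^\mu$. If, along a sequence of $N$, one of $D,D'$ vanishes with probability at least $e^{-o(N)}$, then the other is $o(N)$ in probability.*

*Proof.* Fix $\rho,\beta>0$ and a $\rho$-net $\mathcal N\subset\Omega$ with at most $e^{c_\rho N}$ points. Let $\psi_\mu(w)$ be the $\mu$-th term in $D$, and put

$$
F=-\frac1\beta\ln\sum_{w\in\mathcal N}e^{-\beta\sum_\mu\psi_\mu(w)},\qquad\text{so that}\qquad
D-\frac{c_\rho N}\beta\le F\le\min_{\mathcal N}\sum_\mu\psi_\mu .
$$

Define $F'$ likewise.

Adding pattern $\mu$ to the others raises $F$ by $-\beta^{-1}\ln U$, where $U=\langle e^{-\beta\psi_\mu}\rangle$. Here $\langle\cdot\rangle$ is a probability measure on $\mathcal N$ that depends only on the other patterns. By Jensen's inequality the increment lies between $0$ and $\langle\psi_\mu\rangle$. By (R1) it therefore has a bounded exponential moment, given the other patterns. This has two consequences.

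First, the martingale differences of $F$, with the patterns revealed one at a time, have bounded conditional exponential moments. So $\mathbb P(|F-\mathbb EF|>\epsilon N)\le2e^{-c_\epsilon N}$ for each $\epsilon>0$, and the same holds for $F'$.

Second, replace the $y^\mu$ one by one by Gaussian vectors. By (R2), the joint law of $w_1\cdot y,\dots,w_k\cdot y$ approaches the Gaussian law with the same covariance, uniformly in $w_1,\dots,w_k\in\Omega$. Each moment $\mathbb EU^k$ thus changes by $o(1)$ in a replacement. Since $\ln U$ has a bounded second moment, it can be replaced by $\ln\max(U,\eta)$ with a mean error $O(1/|\ln\eta|)$. The latter is a uniform limit of polynomials in $U\in[0,1]$. Each replacement therefore changes $\mathbb EF$ by $o(1)$, uniformly in $\mu$, and $\mathbb EF-\mathbb EF'=o(N)$.

Suppose that $D=0$ with probability at least $e^{-o(N)}$. By (3), $F\le2\Lambda^2\rho^2N$ with probability at least $e^{-o(N)}$. Concentration gives $\mathbb EF\le2\Lambda^2\rho^2N+o(N)$, and hence

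$$
\limsup\mathbb ED'/N\le2\Lambda^2\rho^2+c_\rho/\beta .
$$

Let $\beta\to\infty$ and then $\rho\to0$. The other direction is identical. ∎

The next lemma turns a small quadratic error into a small error on every pattern. It is a Kashin-type representation in the sense of [14], and the decoupling step follows [15].

**Lemma 2.** *For regular inputs, w.h.p. the following holds. For every $r\in\mathbb R^p$ there is a $u\perp m$ with $|u|+\|Xu-r\|_\infty=O(|r|/\sqrt N)$, uniformly in $r$.*

*Proof.* Let $\Pi$ be the projection on $m^\perp$ and let $Y=X\Pi/\sqrt N$. By (R1) and (3), w.h.p. $\|Y\|\le\Lambda$ and every row of $Y$ has squared norm at least $1/(2B)$.

Put $\tau=1/(16B)$ and $k=\lfloor\epsilon N\rfloor$. Let $x,x'\in\mathbb R^p$ be unit vectors with disjoint supports of size at most $k$. Conditioning on the rows in the support of $x'$ gives

$$
\mathbb P\big(|Y^Tx\cdot Y^Tx'|>\tau,\ |Y^Tx'|\le\Lambda\big)\le2e^{-\tau^2N/(2B\Lambda^2)} .
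$$

Taking $1/4$-nets for all supports produces at most $(9ep/k)^{2k}$ pairs. For small $\epsilon$, w.h.p. all these scalar products, on or off the nets, are therefore at most $2\tau$ in modulus.

Now let $x$ have at most $k$ non-zero entries, and split its support at random into two parts. The off-diagonal part of $|Y^Tx|^2$ is four times the expected scalar product of the images of the two parts. It is thus at most $4\tau|x|^2$ in modulus, and $|Y^Tx|^2\ge|x|^2/(4B)$.

For general $x$, what is left after removing the $k$ largest entries has norm at most $\|x\|_1/\sqrt k$. Consequently

$$
c|x|\le|Y^Tx|+\|x\|_1/\sqrt N\qquad\text{for all }x .
$$

The right side is the support function of the convex set $\{Yu+r':|u|\le1,\ \|r'\|_\infty\le N^{-1/2}\}$. This set therefore contains the ball of radius $c$. Rescaling proves the claim. ∎

**Proposition 1.** *Let the inputs be regular, and let $b=0$ if they are unbiased. Suppose that, along a sequence of $N$, the reference perceptron $(\gamma,b)$ stores $p$ patterns with stability $\kappa$ with probability at least $e^{-o(N)}$. Then, along this sequence, the perceptron with gain $\gamma/\sqrt v$ stores $p$ regular patterns w.h.p., with any stability $\kappa'<\kappa$ and with delocalized couplings.*

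*Proof.* Let $\Omega$ consist of the unit vectors $w$ for which $J_0=\sqrt v\,C^{-1/2}w$ satisfies

$$
\big||J_0|-1\big|\le\epsilon_N,\qquad\|J_0\|_\infty\le\epsilon_N,\qquad|m\cdot J_0|\le\epsilon_N|m| .
$$

If $\epsilon_N\to0$ slowly enough, (R3) and concentration on the sphere show that the uniform measure of $\Omega$ tends to one. The reference model is rotation invariant, so it has a solution in $\Omega$ with probability at least $e^{-o(N)}$.

Apply Lemma 1 with $A_a=(I_a^\kappa-b)/\gamma$. These sets are non-empty, since otherwise storage would be exponentially unlikely. Put $\gamma'=\gamma/\sqrt v$. W.h.p. we obtain a $J_0$ as above for which the vector with entries $b+\gamma'(XJ_0)_\mu$ is within $o(\sqrt N)$ of $\prod_\mu I^\kappa_{\zeta^\mu}$.

For biased inputs, add a multiple of $m$ to $J_0$ so that the new vector $J_1$ has $\gamma'm\cdot J_1=b$. The change has norm $o(1)$ because $|m|\to\infty$. For unbiased inputs let $J_1=J_0$. By (3), the vector of true fields $\gamma'J_1\cdot\xi^\mu$ is within $o(\sqrt N)$ of the same product set.

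Lemma 2 now gives $u\perp m$ with $|u|=o(1)$ such that every field $\gamma'(J_1+u)\cdot\xi^\mu$ is within $o(1)$ of $I^\kappa_{\zeta^\mu}$. The vector $J_1+u$ is delocalized and has norm $1+o(1)$. Normalize it and use robustness. ∎

### C. Counting vertices

We now construct a relation for which the reference perceptron stores many patterns. Put $\ell=\ln K$. In this subsection $c$ and $O(\cdot)$ depend only on the $f_a$. We take $K$ large and then $N$ large. Factors $N^{O(1)}$ may depend on $K$.

**Proposition 2.** *There is a constant $c_1$ such that, for large $K$, some relation with $K$ steps and some $\kappa>0$ have the following property. If*

$$
\frac{\ell}{2H}\le\alpha\le\frac{2\ell}H,\qquad\alpha H\le\ln(e\alpha K)-c_1\ell^{-1/10},\tag{4}
$$

*then the reference perceptron $(1,0)$ stores $\lfloor\alpha N\rfloor$ patterns with stability $\kappa$ with probability at least $N^{-O(1)}$.*

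The proof is a second-moment computation for a count with at most one point in each connected cell of solutions. The points are weighted so as to remove the term linear in the overlap, an idea used for $k$-SAT in [16].

**The relation.** Put

$$
W=\ell^{-1/20},\qquad M=\Big\lfloor\frac{K(1-\ell^{-1/2})}{2L}\Big\rfloor,\qquad\delta=\frac WM,\qquad\kappa=\delta\ell^{-2}.
$$

Cut $[0,W)$ into $M$ periods of length $\delta$. Continue with $\lceil1/(\delta\ell)\rceil$ periods of length $\delta\ell^2$, ending at a point $T\ge\ell$. Divide each period into $L$ consecutive intervals of relative lengths $f_1,\dots,f_L$. Let $I_a$ be the union of the $a$-th intervals and their mirror images in the origin. There are $O(M\ell^{-19/20})$ long periods, so the total number of intervals is at most $K$.

Let $E_a\subset I_a^\kappa$ be obtained by shortening each component of $I_a$ by $2\kappa$ at both ends and taking the closure. The set $E_a$ is even, and its components are at least $f\delta$ apart.

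Let $\varphi$ be the standard Gaussian density. A Gaussian density of width $d$ has total variation $O(1/d)$. Comparing period by period, the mass it gives to $I_a$ is $f_a$ times the mass of $[-T,T]$, up to $O(\delta\ell^2/d)$, whatever its centre. In particular

$$
P_a:=\int_{E_a}\varphi=f_a+O(\ell^{-2}).\tag{5}
$$

Let $\beta_a^+$ be the measure with an atom of weight $\omega(t)$ at each left endpoint $t\in(-W,W)$ of $E_a$. There is one such point in every short period, with at most one exception. The sums of $|t|\varphi(t)$ over the positive and over the negative points agree up to a factor $1+O(1/M)$. We can therefore take $\omega=1$ on one side and $\omega=1-O(1/M)\le1$ on the other, in such a way that

$$
\int t\varphi\,d\beta_a^+=0 .
$$

Let $\beta_a^-$ be the mirror image of $\beta_a^+$. It is carried by right endpoints. Then

$$
Q_a:=\int\varphi\,d\beta_a^\pm=\frac{K}{L\sqrt{2\pi}}\big(1+O(\ell^{-1/10})\big).\tag{6}
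$$

We condition on outputs in which each level $a$ occurs $f_ap+O(1)$ times. Such output sequences have total probability at least $N^{-O(1)}$. We write $P_\mu$ for $P_{\zeta^\mu}$, and similarly for other quantities indexed by a level.

**The count.** Put $n=N-1$ and fix a unit vector $\hat e$. Call a unit vector $J$, with fields $h^\mu=J\cdot\xi^\mu$, a *minimal vertex* if the following hold for some set $V$ of $n$ patterns and some signs $s_\mu$.

1. For $\mu\in V$, $h^\mu$ is an atom of $\beta_\mu^{s_\mu}$. For $\mu\notin V$, $h^\mu$ is interior to $E_\mu$.
2. $\hat e=\sum_{\mu\in V}\lambda_\mu\xi^\mu-\rho J$, with $s_\mu\lambda_\mu>0$ and $\rho>0$.

Let $Z$ be the sum over minimal vertices of the product of the weights of their $n$ atoms. If $Z>0$, the patterns are stored.

Suppose that $|J'|\le1$ and that every field of $J'$ lies in the same component of $E_\mu$ as the corresponding field of a minimal vertex $J$. Condition 2 gives $\hat e\cdot(J'-J)\ge\rho(1-J\cdot J')$, which is positive for $J'\ne J$. Hence *each list of components belongs to at most one minimal vertex*.

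**First moment.** We use the Kac–Rice formula [17]. It expresses the expected number of solutions of a non-degenerate smooth Gaussian system as an integral over the unknown. The integrand is the density of the system at the prescribed value, times the conditional expectation of the absolute Jacobian and of the indicator of the side conditions.

Fix $J$ and $V$. The components of the $\xi^\mu$, $\mu\in V$, orthogonal to $J$ form a standard Gaussian $n\times n$ matrix $G$, independent of the fields. The Jacobian is $|\det G|$. The part of condition 2 orthogonal to $J$ determines $\lambda$ from $G$ alone. Almost surely, exactly one sign vector $s$ is then admissible. The remaining equation is

$$
\rho=\sum_{\mu\in V}|\lambda_\mu|\,s_\mu h^\mu-\hat e\cdot J .
$$

In the weighted sum over atoms, the $s_\mu h^\mu$ are independent, with the centred laws $\varphi\beta^+_\mu/Q_\mu$. A centred variable $Y$ satisfies $\mathbb P(Y>0)\ge(\mathbb EY^2)^2/(4\mathbb EY^4)$. So on the hemisphere $\hat e\cdot J\le0$, the condition $\rho>0$ has probability bounded below independently of $N$.

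The area $|\mathbb S^n|$ of the sphere and the moments of $\det G$ satisfy

$$
\mathbb E|\det G|=\frac{2^{n/2}\,\Gamma(\frac{n+1}2)}{\sqrt\pi},\qquad|\mathbb S^n|\,\mathbb E|\det G|=2(2\pi)^{n/2},\qquad n!\,|\mathbb S^n|^2\le N^{O(1)}(2\pi)^n.\tag{7}
$$

It follows that

$$
\mathbb EZ\ge N^{-O(1)}(2\pi)^{n/2}\sum_{|V|=n}\ \prod_{\mu\in V}Q_\mu\prod_{\mu\notin V}P_\mu .
$$

Choose $z>0$ so that the numbers $\theta_\mu=zQ_\mu/(P_\mu+zQ_\mu)$ add up to $n$. A sum of independent Bernoulli variables with integer mean has that mean as a mode [18]. It therefore takes this value with probability at least $1/(p+1)$, and

$$
\mathbb EZ\ge N^{-O(1)}(2\pi)^{n/2}z^{-n}\prod_\mu(P_\mu+zQ_\mu).\tag{8}
$$

By (5) and (6), $\theta_\mu=O(1/\ell)$ and

$$
\frac1z=\alpha\sum_a\frac{f_aQ_a}{P_a}\big(1+O(1/\ell)\big)=\frac{\alpha K}{\sqrt{2\pi}}\big(1+O(\ell^{-1/10})\big).
$$

Also $\sum_\mu\ln(P_\mu+zQ_\mu)\ge\sum_\mu\ln P_\mu+n$. For $c_1$ large enough, (4) now gives

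$$
\frac1N\ln\mathbb EZ\ge\ln(e\alpha K)-\alpha H-O(\ell^{-1/10})\ge\ell^{-1/10}.\tag{9}
$$

**Second moment: close pairs.** For two minimal vertices $J,J'$ write $q=J\cdot J'$ and $d=\sqrt{1-q^2}$. Put $d_0=\delta\ell^{-3/5}$. If $d<d_0$, then $J'$ is within $2d_0$ of $J$ or of $-J$.

Almost surely $Z\le2^{p+1}K^N$, and $\mathbb P(\|X\|>\sqrt p+\sqrt N+t)\le e^{-t^2/2}$. We can thus choose $\Lambda=O(\sqrt\ell)$ so that the event $\|X\|>\Lambda\sqrt N$ contributes at most $1$ to $\mathbb EZ^2$.

Outside this event, take two minimal vertices in a ball of radius $2d_0$. Number the components of each $E_a$ from left to right, and let $k_\mu$ be the difference of the two component numbers for pattern $\mu$. The two fields differ by at least $|k_\mu|f\delta$, so

$$
\sum_\mu|k_\mu|\le\sum_\mu k_\mu^2\le\frac{16\Lambda^2Nd_0^2}{f^2\delta^2}=O(N\ell^{-1/5}).
$$

At most $\binom{2p+j}{j}$ integer vectors have $\sum_\mu|k_\mu|\le j$. Since a list of components determines the vertex, the ball contains at most $\exp O(N\ell^{-1/5}\ln\ell)$ minimal vertices. By (9) this is less than $\mathbb EZ$. Close pairs therefore contribute at most $3(\mathbb EZ)^2$.

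**Second moment: the other pairs.** For $d\ge d_0$ we apply the Kac–Rice formula on $\mathbb S^n\times\mathbb S^n$. Fix $J,J'$ and the sets $V,V'$. The pairs of fields $(h^\mu,h'^\mu)$ are independent, with the standard bivariate Gaussian density $\varphi_q$ of correlation $q$.

Let $G_V$ be the $n\times(n-1)$ matrix of the components of the $\xi^\mu$, $\mu\in V$, orthogonal to both $J$ and $J'$. Define $G_{V'}$ likewise. Both are independent of the fields.

The Jacobian for $J$ is the absolute determinant of $G_V$ with one extra column. That column has entries $(h'^\mu-qh^\mu)/d$, which are bounded by $2T/d_0$. The Jacobian is therefore at most $N^{O(1)}\Gamma_V$, where $\Gamma_V^2=\det G_V^TG_V$. Since $\mathbb E\Gamma_V^2=n!$, we have $\mathbb E\Gamma_V\Gamma_{V'}\le n!$.

Next, project condition 2 on the orthogonal complement of $J$ and $J'$. This confines $\lambda$ to a line that does not depend on the fields. A line in $\mathbb R^n$ meets at most $N$ open orthants. So, given $G_V$ and $G_{V'}$, at most $N^2$ pairs of sign vectors $(s,s')$ can occur, *whatever the fields are*. We drop the remaining content of condition 2. For each such pair, the integral over the fields then factorizes over the patterns.

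To estimate the factors, put $(\nu,\nu')_q=\iint\varphi_q\,d\nu\,d\nu'$, and identify $E_a$ with Lebesgue measure on it. Mehler's formula gives $(\nu,\nu')_q=\sum_{k\ge0}q^k\hat\nu_k\hat\nu'_k$, where $\hat\nu_k$ is the integral against $\nu$ of $\varphi$ times the $k$-th normalized Hermite polynomial. By construction, the coefficient with $k=1$ vanishes for $E_a$ and for $\beta_a^\pm$. Define $x_a,y_a\ge0$ by

$$
(E_a,E_a)_{|q|}=P_a^2(1+x_a^2),\qquad(\beta_a^+,\beta_a^+)_{|q|}=Q_a^2(1+y_a^2).
$$

Both $x_a^2$ and $y_a^2$ are power series in $|q|$ with non-negative coefficients and no terms of degree below two. For all choices of signs, the Cauchy–Schwarz inequality gives

$$
(E_a,E_a)_q\le P_a^2(1+x_a^2),\quad(E_a,\beta_a^\pm)_q\le P_aQ_a(1+x_ay_a),\quad(\beta_a^\pm,\beta_a^\pm)_q\le Q_a^2(1+y_a^2).
$$

Insert $z^{|V|+|V'|-2n}=1$ and extend the sum over $V,V'$ to sets of all sizes. The sum of the products of these factors is then at most

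$$
z^{-2n}\prod_\mu(P_\mu+zQ_\mu)^2\Big[1+\big((1-\theta_\mu)x_\mu+\theta_\mu y_\mu\big)^2\Big].
$$

The overlap of two uniform unit vectors has density at most $N^{O(1)}d^{N-3}$. By (7) and (8), the pairs with $d\ge d_0$ thus contribute at most

$$
N^{O(1)}(\mathbb EZ)^2\exp\Big(N\sup_{d\ge d_0}\Psi\Big),\qquad
\Psi=\ln d+\alpha\sum_af_a\ln\big[1+(x_a+\theta y_a)^2\big],\tag{10}
$$

where $\theta=\max_\mu\theta_\mu=O(1/\ell)$.

**The sign of $\Psi$.** It remains to show that $\Psi\le0$. We may take $q\ge0$. Write $h'=qh+d\,\chi$, with $h$ and $\chi$ independent standard Gaussian variables, and put $d_1=\delta\ell^4$. We need three estimates:

$$
y_a^2=O\big(W^{-1}(1+\delta/d)\big)\quad\text{for all }d,\tag{11}
$$

$$
x_a^2=O(\ell^{-2})\quad\text{for }d=d_1,\tag{12}
$$

$$
1+x_a^2\le P_a^{-1}\big(1-cW\min(1,d/\delta)\big)\quad\text{for }d\le d_1.\tag{13}
$$

For (11), note that $\beta_a^+$ has at most one atom in each short period. The sum of a Gaussian density of width $d$ over these atoms is thus $O(1/\delta+1/d)$. So $(\beta_a^+,\beta_a^+)_q=O\big(Q_a(1/\delta+1/d)\big)$, while $Q_a$ is of order $W/\delta$.

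For (12), the estimate preceding (5) gives $\mathbb P(h'\in E_a\mid h)\le f_a+O(\ell^{-2})$. Now use (5).

For (13), it suffices to show that $\mathbb P(h\in E_a,\ h'\notin E_a)\ge cW\min(1,d/\delta)$. We consider only $h\in E_a\cap[0,W/2]$, for which $|qh-h|\le d^2$.

- Let $d\le\delta$. With probability at least $cWd/\delta$, $h$ is within $fd/2$ of the right end of its component. With conditional probability at least $c$, we have $h'-h\in(fd/2,fd)$. Then $h'$ lies in the following gap.
- Let $\delta<d\le d_1$. The event $h\in E_a\cap[0,W/2]$ has probability at least $cW$. The interval $[qh-2d,qh+2d]$ contains whole short periods of total length at least $2d$. A fraction at least $f$ of each lies outside $E_a$. So $h'\notin E_a$ with conditional probability at least $c$.

Now let $d_0\le d\le d_1$. By (11), $y_a=O(\ell^{13/40})$. The function $\ln(1+x^2)$ has slope at most one, so (5) and (13) give

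$$
\Psi\le\ln d_1+\alpha H-c\,\ell^{14/40}+O(\ell^{13/40}).
$$

By (4), $\ln d_1+\alpha H\le O(\ln\ell)$. Hence $\Psi<0$ for large $K$.

Finally let $d\ge d_1$. The ratios $x_a^2/q^2$ and $y_a^2/q^2$ are non-decreasing in $q$. Estimates (11) and (12) at $d=d_1$ therefore give $x_a^2=O(q^2\ell^{-2})$ and $y_a^2=O(q^2/W)$. Hence

$$
\Psi\le-\frac{q^2}2+O\Big(\frac{q^2}{\ell W}\Big)\le0 .
$$

We have shown that $\mathbb EZ^2\le N^{O(1)}(\mathbb EZ)^2$. Therefore $\mathbb P(Z>0)\ge N^{-O(1)}$, which proves Proposition 2. ∎

## III. Results

### A. Optimal capacity

Let $\alpha_K$ be the largest $\alpha\ge2$ such that

$$
\alpha H\le\ln K+\alpha\ln\alpha-(\alpha-1)\ln(\alpha-1),\tag{14}
$$

and put $\alpha_K=2$ if there is none. The right side equals $\ln(e\alpha K)-O(1/\alpha)$ and is at most $\ln(e\alpha K)$. Hence

$$
H\alpha_K=\ln K+\ln\ln K+1-\ln H+O(\ln\ln K/\ln K).
$$

**Theorem 1.**

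*(a) Take any relation with $K$ steps and any inputs that are independent of the outputs. For $\alpha>\alpha_K$ the storage probability tends to zero. This holds even with $\kappa=0$ and with $J$ free in $\mathbb R^N$.*

*(b) There is a constant $c_2$, depending only on the $f_a$, with the following property. For every large $K$ there is a single relation with $K$ steps which, for every regular input ensemble and at gain $1/\sqrt v$, stores*

$$
\big\lfloor\big(\alpha_K-c_2(\ln K)^{-1/10}\big)N\big\rfloor
$$

*patterns w.h.p., with positive stability.*

*In particular, for every regular ensemble the capacity optimized over relations with $K$ steps and over the gain is given by (1).*

*Proof.* Part (a) is the classical counting argument [1,12]. Fix the inputs, absorb the gain in $J$, and choose one $J$ for each output sequence that can be stored. Only finitely many fields occur. We can therefore choose at most $K$ thresholds that avoid them and that separate fields lying in different intervals. Different output sequences then belong to different regions cut out by $p$ families of at most $K$ parallel hyperplanes.

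The maximal number of such regions satisfies $R(p,N)\le R(p-1,N)+K\,R(p-1,N-1)$. For $p\ge2N$ this gives

$$
R(p,N)\le\sum_{j\le N}\binom pjK^j\le(N+1)\binom pNK^N .
$$

W.h.p. the output sequence belongs to a set in which each sequence has probability $e^{-pH+o(N)}$. The storage probability is thus at most $o(1)+R(p,N)e^{-pH+o(N)}$. This tends to zero when (14) fails.

For (b), take $c_2=2c_1/H$. Then $\alpha=\alpha_K-c_2(\ln K)^{-1/10}$ satisfies (4) for large $K$. Apply Proposition 2 and then Proposition 1. ∎

For outputs $\pm1$ with bias $m_o$, $H$ is the entropy of the probabilities $(1\pm m_o)/2$. The parameters $m_i$ and $S$ of the spin inputs do not appear in (1). They enter only in the gain, through (2).

Part (a) is also informative at small $K$. For unbiased binary outputs it gives $\alpha_1=2$ and $\alpha_3<5.3$. The second value bounds the reversed wedge for all inputs. It excludes the replica-symmetric estimate and is consistent with the one-step estimate of [3].

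### B. Correlated and biased patterns

We now fix the relation. In the next theorem $b$ ranges over $\{0\}$ for unbiased inputs and over $\mathbb R$ for biased inputs.

**Theorem 2.** *For every relation and every regular ensemble the following hold.*

*(a) For every $\gamma>0$,*

$$
\alpha_c(\gamma/\sqrt v)\ge\alpha_c^{\rm del}(\gamma/\sqrt v)\ge\sup_b\alpha_0(\gamma,b).
$$

*(b) At the optimal gain,*

$$
\sup_\gamma\alpha_c^{\rm del}(\gamma)=\sup_{\gamma,b}\alpha_0(\gamma,b).
$$

*If $C$ is $v$ times the identity, then $\alpha_c^{\rm del}(\gamma/\sqrt v)=\sup_b\alpha_0(\gamma,b)$ for every $\gamma$.*

*(c) For Gaussian inputs, (b) also holds with $\alpha_c$ in place of $\alpha_c^{\rm del}$.*

*Proof.* Part (a) follows from Proposition 1.

For the reverse inequalities, suppose that along a sequence of $N$ a delocalized $J$ stores the patterns at gain $\gamma$ and stability $\kappa$, with probability bounded below. Its fields are $b+\gamma w\cdot y^\mu$, where $b=\gamma m\cdot J$ and $w=C^{1/2}J$.

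By (3), all but $fp/2$ of these fields lie within a constant of $b$. W.h.p. each level occurs more than $fp/2$ times. If $|b|$ were large, two of the $I_a$ would contain the same half-line, which is impossible. So $b$ is bounded.

Cover its range by finitely many intervals of length $\kappa/2$ and pass to a subsequence. For one fixed $b_0$, with probability bounded below, all the numbers $b_0+\gamma w\cdot y^\mu$ lie in $I^{\kappa/2}_{\zeta^\mu}$. For unbiased inputs we take $b_0=0$.

Apply Lemma 1 with $\Omega$ the image under $C^{1/2}$ of the delocalized unit vectors. Then apply Lemma 2 to standard Gaussian inputs $y'^\mu$. W.h.p. this gives a vector $w'$ within $o(1)$ of $\Omega$ such that every $b_0+\gamma w'\cdot y'^\mu$ is within $o(1)$ of $I^{\kappa/2}_{\zeta^\mu}$.

The norm of $w'$ is within $o(1)$ of $[B^{-1/2},B^{1/2}]$. We use a second finite cover and robustness. They give a fixed $r_0$ such that $w'/|w'|$ solves the reference problem $(\gamma r_0,b_0)$ with stability $\kappa/4$, with probability bounded below along a subsequence. Hence $\alpha\le\alpha_0(\gamma r_0,b_0)$. If $C$ is $v$ times the identity, we can take $r_0=\sqrt v$. This proves (b).

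For Gaussian inputs Lemma 1 needs no delocalization, and the same proof gives (c). ∎

The second statement of (b) is the scaling law of [7] for biased inputs at vanishing stability, now free of any replica ansatz. Bias supplies an adjustable threshold and rescales the gain.

For correlated inputs, the first statement of (b) proves that the maximal capacity does not depend on $S$, as was observed numerically in [7]. Together with (a) it also locates the maximum. If $\gamma_*$ is an optimal gain of the reference perceptron, then for the spin inputs

$$
\gamma_*\sqrt{\frac{1+S^2}{(1-m_i^2)(1-S^2)}}
$$

maximizes $\alpha_c^{\rm del}$. For $S\neq0$ we do not claim equality in (a) at other gains.

Localized couplings are known to spoil the universality of minimal losses [10]. They can also change the capacity at the optimal gain, by an arbitrarily large factor.

**Theorem 3.** *For every $A>0$ there is a relation such that $\sup_\gamma\alpha_c(\gamma)\le2$ for standard Gaussian inputs, whereas $\sup_\gamma\alpha_c(\gamma)>A$ for independent unbiased inputs $\pm1$.*

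*Proof.* Take the sets $I_a\subset[-T,T]$ of Section II C, with $K$ so large that the load in Theorem 1(b) exceeds $A+1$. For $R>T$ define new acceptance sets $(R+I_a)\cup(-R-I_a)$.

These sets are even. For binary inputs we may therefore multiply each $\xi^\mu$ by its first entry, which leaves the other entries independent and unbiased. Take $J$ proportional to $(R,J')$ with $|J'|=1$, and take the gain $\sqrt{R^2+1}$. The field is $R$ plus the field of $J'$ on the other $N-1$ sites. Theorem 1(b) then gives the lower bound.

For Gaussian inputs let $p=2N$, so that $\|X\|\le3\sqrt N$ w.h.p. Storage at gain $\gamma$ requires every $\gamma J\cdot\xi^\mu$ to be within $T$ of $\pm R$. This forces $\gamma\ge(R-T)/3$. Put $\rho=3T/(R-T)$.

Some point $J_0$ of a fixed $\rho$-net of the sphere then has $XJ_0$ within $5\rho\sqrt N$ of one of the $4^N$ vectors with entries $\pm R/\gamma$. The net can be chosen with at most $(3/\rho)^N$ points. A ball of radius $5\rho\sqrt N$ in $\mathbb R^{2N}$ has Gaussian measure at most $(25e\rho^2/2)^N$. The storage probability is thus at most $(150e\rho)^N+o(1)$. For large $R$ this tends to zero, for every $\gamma$. ∎

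The two ensembles in Theorem 3 have the same mean and covariance. For a general fixed relation, these two moments therefore do not determine the capacity.

## IV. Conclusions

We have determined the capacity of the best perceptron with $K$ steps up to an additive error that vanishes as $K$ grows. It attains the counting bound and depends on the patterns only through the output entropy. One relation achieves it for all regular inputs, after the explicit rescaling of the gain by $1/\sqrt v$.

For a fixed relation, the principle of [7] holds at the optimal gain for Gaussian inputs, and for delocalized couplings with any regular inputs. Without such a restriction it can fail.

The lower bound in (1) is asymptotic in $K$, and we have not optimized its error term. The exact capacity of the reversed wedge is not determined here, nor is the question whether localized couplings can raise it.
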